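\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kub}[1]{K^{\mathbf{u}}_{#1}}
\newcommand{\kosc}[1]{K^{\mathbf{o}}_{#1}}
\newcommand{\ka}[2]{K^{#1}_{#2}}

\title[The Ramsey Theorem for Biased Graphs]{A Short Proof of the Ramsey Theorem for Biased Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Nelson and Park proved that every sufficiently large biased complete graph contains a large clique of one of three kinds, each described by a labelling over a finite cyclic group. We give a short proof of this theorem in its ordered, quantitative form, with a three-colour Ramsey number in place of their four-colour one. Two of the outcomes come from a single union bound, and the third from a shortest circuit on which two biased graphs disagree.
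\end{abstract}

\maketitle

\section{Introduction}

Three internally disjoint paths with the same two ends form a \emph{$\Theta$-graph}. Let $\cB$ be a set of circuits of a graph $G$, and call its members \emph{balanced}. Following Zaslavsky [\ref{zaslavsky}], we call $(G,\cB)$ a \emph{biased graph} if it has the \emph{$\Theta$-property}: whenever two circuits of a $\Theta$-subgraph are balanced, so is the third. A subgraph of $G$, with the balanced circuits that it contains, is a \emph{biased subgraph}.

The standard examples come from groups. Let $K_n$ be the complete graph on $[n]=\{1,\dotsc,n\}$, and label its edges by elements of an abelian group. Travelling along a path or circuit, add the label of each edge on which we ascend, and subtract the label of each edge on which we descend. Declare a circuit balanced if its total is zero. The $\Theta$-property holds, since two of the paths of a $\Theta$-graph form a balanced circuit exactly when their totals agree.

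Three such biased graphs concern us. Let $S$ be a set of $m=\binom n2$ elements of a cyclic group whose subsets have distinct sums, such as $\{1,2,4,\dotsc,2^{m-1}\}\subseteq\bZ_{2^m}$.
\begin{itemize}
\item In $\kub{n}$, the edges have distinct labels from $S$.
\item In $\kosc{n}$, the edge $uv$ with $u<v$ has label $g_v$, where $g_2,\dotsc,g_n$ are distinct elements of $S$.
\item In $\ka{a}{n}$, where $a\ge1$, every edge has label $1\in\bZ_a$.
\end{itemize}
Nelson and Park [\ref{np}, Theorems 1.1 and 1.2] showed that these examples cannot all be avoided.

\begin{theorem}\label{qualitative}
Let $s\ge1$. If $n$ is large enough, then every biased graph $(K_n,\cB)$ has a biased subgraph isomorphic to $\kub{s}$, to $\kosc{s}$, or to $\ka{a}{s}$ for some $a\ge1$. In particular, one of its $s$-vertex cliques arises from a labelling over a finite cyclic group.
\end{theorem}

We prove the following sharper statement. Here $R_4$ is the Ramsey number for colourings of $4$-element sets, $3r!$ means $3\cdot r!$, and an \emph{ordered copy} is a biased subgraph that is isomorphic to the given one by an increasing map.

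\begin{theorem}\label{main}
Let $r,s,t\ge1$ and $n\ge R_4(3r!,3s!,t+1)$. Every biased graph $(K_n,\cB)$ contains an ordered copy of $\kub{r}$, of $\kosc{s}$, or of $\ka{a}{t}$ for some $a\ge1$.
\end{theorem}

The strongest form of the result in [\ref{np}], Theorem 5.3 there, has the same conclusion for $n\ge R_4(3r!,3s!,5,t+1)$. It follows from Theorem~\ref{main}, because a three-colouring is a four-colouring with an unused colour.

The only earlier proof that we know is the one in [\ref{np}], and we owe it the framework and the local operations. These are the colouring of $4$-sets according to two of their circuits, the choice of one vertex from each of several intervals, the exchange of one vertex of a circuit for another, and the shortening of circuits along chords. The easy Lemmas~\ref{examples} and~\ref{oscillating} are also from [\ref{np}], with essentially the same proofs. The simplification lies in the two main steps.

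First, Nelson and Park find $\kub{r}$ by a maximality argument, find $\kosc{s}$ by a local improvement argument, and exclude a fourth colour separately. One union bound (Lemma~\ref{sample}) replaces all three arguments. Random selection of this kind is familiar from anti-Ramsey theory; see Babai [\ref{babai}].

Second, to recognise $\ka{a}{t}$, they determine all components of an auxiliary graph whose vertices are circuits, by a case analysis on inversions, and then extract $a$. This is the longest part of their proof. We instead choose $a$ at the outset and use the $\Theta$-property in the given biased graph and in $\ka{a}{n}$ at once (Lemma~\ref{constant}). It is then enough to inspect the first misplaced vertex of a shortest circuit on which the two disagree.

It is remarked in [\ref{np}] that the original proof could be shortened, at a large cost in the bound, by colouring sets whose size grows with $s$. We colour only $4$-sets, and Ramsey's theorem is the only result that we use without proof. The separate bipartite theorem of [\ref{np}] is not treated here.

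\section{Ordered circuits}

We denote by $[v_1,\dotsc,v_k]$ the circuit of $K_n$ that visits $v_1,\dotsc,v_k$ in this cyclic order, with indices read modulo $k$. Its \emph{canonical ordering} is the listing in which $v_1$ is the least vertex and $v_2<v_k$. A vertex of a circuit $C$ is a \emph{turn} if its two neighbours in $C$ are both smaller or both larger than it, and $C$ is \emph{oscillating} if all its vertices are turns. Let $\delta(C)$ be the absolute difference between the numbers of ascents and descents in a traversal of $C$. For example, $\delta([1,\dotsc,k])=k-2$.

\begin{lemma}\label{examples}
A circuit $C$ of $K_n$ is never balanced in $\kub{n}$, is balanced in $\kosc{n}$ if and only if it is oscillating, and is balanced in $\ka{a}{n}$ if and only if $a\mid\delta(C)$.
\end{lemma}
\begin{proof}
In $\kub{n}$, the labels added and the labels subtracted form different subsets of $S$, so the total is nonzero. In $\kosc{n}$, we add $g_v$ when we enter $v$ from below, and subtract $g_v$ when we leave $v$ downwards. The total is zero exactly when these two things happen at the same set of vertices, that is, when every vertex is a turn. In $\ka{a}{n}$ the total is $\pm\delta(C)$.
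\end{proof}

For vertices $u_1<u_2<u_3<u_4$, we call $[u_1,u_3,u_2,u_4]$ a \emph{$1324$-circuit} and $[u_1,u_2,u_4,u_3]$ a \emph{$1243$-circuit}. Both have $\delta=0$. They arise from the following operation. Suppose that $v\in V(C)$ and $v'\notin V(C)$, and that neither neighbour of $v$ in $C$ lies between $v$ and $v'$. Replacing $v$ by $v'$ in $C$ is then called \emph{sliding} $v$ to $v'$.

\begin{lemma}\label{slide}
If $C'$ is obtained from $C$ by sliding $v$ to $v'$, then $C\cup C'$ is a $\Theta$-graph. Its third circuit is a $1324$-circuit if $v$ is a turn of $C$, and a $1243$-circuit otherwise.
\end{lemma}
\begin{proof}
Let $x,y$ be the neighbours of $v$ in $C$. The three paths are $C-v$, $xvy$ and $xv'y$, and the third circuit is $[x,v,y,v']$. If $v$ is a turn, then the opposite vertices $x,y$ of this circuit are its two smallest or its two largest. Otherwise they are its smallest and its largest.
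\end{proof}

\section{Unbalanced $4$-circuits}

If all $4$-circuits of one of our two types are unbalanced, then the corresponding slides never take a balanced circuit to a balanced circuit. A random choice of vertices exploits this.

\begin{lemma}\label{sample}
Let $s\ge1$, and let $(K_n,\cB)$ be a biased graph with $n\ge3s!$.
\begin{enumerate}[(i)]
\item If no $1324$-circuit is balanced, then some $s$-vertex clique has no balanced circuit.
\item If no $1243$-circuit is balanced, then in some $s$-vertex clique every balanced circuit is oscillating.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=3(s-1)!$. Take disjoint intervals $I_1<\dotsb<I_s$ of $[n]$, each of size $m$, and choose $x_j\in I_j$ uniformly and independently. The increasing map $j\mapsto x_j$ takes each circuit $D$ of $K_s$ to a circuit $x(D)$, and the turns of $x(D)$ are the images of those of $D$.

In case (i), let $D$ be any circuit of $K_s$, and let $j$ be its least vertex, which is a turn. In case (ii), let $D$ be any nonoscillating circuit of $K_s$, and let $j$ be a vertex of $D$ that is not a turn. Fix all choices except $x_j$. The $m$ possibilities for $x(D)$ differ pairwise by slides, so by Lemma~\ref{slide} and the $\Theta$-property at most one is balanced. Thus $x(D)$ is balanced with probability at most $1/m$.

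Since $s/k\le s-k+1$ for $1\le k\le s$, the number of circuits of $K_s$ is
\[
\sum_{k=3}^s\frac{s!}{2k\,(s-k)!}\le\frac{(s-1)!}{2}\sum_{\ell\ge0}\frac{\ell+1}{\ell!}=e\,(s-1)!<m.
\]
Hence, with positive probability, $x(D)$ is unbalanced for every $D$ under consideration.
\end{proof}

\section{Balanced $4$-circuits}

When our $4$-circuits are balanced, they control longer circuits. We begin with the effect of the $1324$-circuits alone.

\begin{lemma}\label{oscillating}
If every $1324$-circuit of a biased graph $(K_n,\cB)$ is balanced, then so is every oscillating circuit.
\end{lemma}
\begin{proof}
Oscillating circuits have even length, and those of length $4$ are the $1324$-circuits. In a longer one, with canonical ordering $v_1,\dotsc,v_k$, the chord $v_1v_4$ creates two shorter oscillating circuits, because $v_1<v_4$. Apply induction and the $\Theta$-property.
\end{proof}

The next statement is [\ref{np}, Lemma 5.2]. Its restriction on the length of $C$ cannot be dropped [\ref{np}, Theorem 5.4].

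\begin{lemma}\label{constant}
If every $1324$-circuit and every $1243$-circuit of a biased graph $(K_n,\cB)$ is balanced, then there is an integer $a\ge1$ such that a circuit $C$ of length less than $n$ is balanced if and only if $a\mid\delta(C)$.
\end{lemma}
\begin{proof}
Let $a$ be the least positive integer with $[1,\dotsc,a+2]\in\cB$, or let $a=n$ if there is none. Call a circuit \emph{common} if it is balanced in both $(K_n,\cB)$ and $\ka{a}{n}$, and \emph{bad} if it is balanced in exactly one of them. The $\Theta$-property, applied to each of these biased graphs, gives the following.
\begin{itemize}
\item[$(*)$] If a $\Theta$-subgraph contains a common circuit and a bad circuit, then its third circuit is bad.
\end{itemize}
The $1324$- and $1243$-circuits have $\delta=0$, so they are common. By Lemma~\ref{slide}, slides therefore take bad circuits to bad circuits. Suppose that the lemma fails for this $a$, so that a shortest bad circuit has length $k<n$.

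\begin{claim}\label{sorted}
The circuit $[1,\dotsc,k]$ is bad.
\end{claim}
\begin{proof}[Subproof]
Suppose not. For a bad $k$-circuit $C$ with canonical ordering $v_1,\dotsc,v_k$, let $i$ be the first index with $v_i\ne i$, and let $h$ be the least vertex outside $C$. This vertex exists because $k<n$, and $h\ge i$. Choose $C$ to maximise $i$ and then to minimise $h$.

If $h>i$, then sliding $h-1$ to $h$ leaves $i$ unchanged and lowers $h$. So $h=i$. By the choice of $C$ we cannot slide $v_i$ to $i$, so a neighbour of $v_i$ in $C$ lies strictly between $i$ and $v_i$. Since $v_1$ is the least vertex of $C$, this forces $i\ge2$. The neighbour is not $v_{i-1}=i-1$, so
\[
v_{i-1}<v_{i+1}<v_i.
\]
If $i\ge3$, then $Q=[v_{i-2},v_{i-1},v_i,v_{i+1}]$ is a $1243$-circuit. If $i=2$, then $v_1<v_3<v_2<v_k$, and $Q=[v_1,v_2,v_3,v_k]$ is a $1324$-circuit. In either case $Q$ is common, so $Q\ne C$, and $Q$ consists of three consecutive edges of $C$ and a chord. By $(*)$, the third circuit of $C\cup Q$ is bad. Its length is $k-2$, a contradiction.
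\end{proof}

By the choice of $a$, a circuit $[1,\dotsc,j]$ of $K_n$ is unbalanced in both biased graphs if $j<a+2$, and is common if $j=a+2$. Hence (\ref{sorted}) gives $k>a+2$. Now add to $[1,\dotsc,k]$ the chord from $1$ to $a+2$. By $(*)$, the circuit $[1,a+2,\dotsc,k]$ is bad, and its length is $k-a<k$, a contradiction.
\end{proof}

It remains to make the $4$-circuits behave uniformly, for which we use Ramsey's theorem [\ref{ramsey}].

\begin{theorem}[Ramsey]
For positive integers $n_1,\dotsc,n_\ell$, there is a least integer $R_4(n_1,\dotsc,n_\ell)$ with the following property. If $n\ge R_4(n_1,\dotsc,n_\ell)$ and the $4$-subsets of $[n]$ are coloured from $[\ell]$, then for some $c\in[\ell]$ there is an $n_c$-subset of $[n]$ whose $4$-subsets all have colour~$c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Give a $4$-subset of $[n]$
\begin{itemize}
\item colour $1$ if its $1324$-circuit is unbalanced,
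\item colour $2$ if its $1324$-circuit is balanced and its $1243$-circuit is not,
\item colour $3$ if both are balanced.
\end{itemize}
Pass to the set supplied by Ramsey's theorem, renumbering its vertices in increasing order. In colour $1$ it has $3r!$ vertices, and Lemma~\ref{sample}(i) gives an $r$-vertex clique with no balanced circuit. In colour $2$ it has $3s!$ vertices, and Lemmas~\ref{sample}(ii) and~\ref{oscillating} give an $s$-vertex clique whose balanced circuits are exactly the oscillating ones. In colour $3$ it has $t+1$ vertices, and Lemma~\ref{constant} gives $a\ge1$ such that a circuit $C$ within the first $t$ of them is balanced exactly when $a\mid\delta(C)$. By Lemma~\ref{examples}, these cliques are ordered copies of $\kub{r}$, $\kosc{s}$ and $\ka{a}{t}$ respectively.
\end{proof}

Taking $r=s=t$ gives Theorem~\ref{qualitative}.

\section{References}
\newcounter{refs}

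\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{babai}
L. Babai,
An anti-Ramsey theorem,
Graphs Combin. 1 (1985), 23--28.

\item\label{np}
P. Nelson and S. Park,
A Ramsey theorem for biased graphs,
arXiv:1803.10160 (2018).

\item\label{ramsey}
F. P. Ramsey,
On a problem of formal logic,
Proc. London Math. Soc. (2) 30 (1930), 264--286.

\item\label{zaslavsky}
T. Zaslavsky,
Biased graphs. I. Bias, balance, and gains,
J. Combin. Theory Ser. B 47 (1989), 32--52.

\end{list}
\end{document}
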